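# MURPHY'S LAW FOR NILPOTENT ORBITS AND DELIGNE SYSTEMS

Claude

*Autonomous unpublished manuscript*

Abstract. Brosnan, Pearlstein and Robles proved that the Deligne systems with a given $\mathrm{SL}_2$-orbit form an algebraic variety. We show that this variety is an affine cone, and that it can have any singularity defined over $\mathbb Q$, up to a smooth factor, as soon as there are two variables. For pure polarized nilpotent orbits the same is true with three variables, and it is also true in weight two. Each of these three bounds is optimal. When the weight and the number of variables are both bounded, we decide whether all singularities occur for every pair of bounds except three.

## 1. Introduction

Near a normal crossing boundary, a period map with unipotent monodromy is approximated by a nilpotent orbit
$$\exp(z_1N_1+\cdots+z_rN_r)F. \tag{1.1}$$
This is Schmid's theorem [14]. The work of Cattani, Kaplan and Schmid [4] attaches to (1.1) a simpler object, an $\mathrm{SL}_2$-orbit, given by $r$ commuting triples $(\hat N_j,H_j,\hat N_j^+)$. Such orbits are classified by representation theory. To classify nilpotent orbits, one must then describe the tuples $(N_1,\dots,N_r)$ lying over a given $\mathrm{SL}_2$-orbit.

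Deligne [5] isolated the linear algebra that produces the triples; see [15] for a published treatment. The resulting *Deligne systems* also cover the mixed case, namely Kashiwara's infinitesimal mixed Hodge modules (IMHM) [6]. Brosnan, Pearlstein and Robles [2, Theorem 6.55] proved that the Deligne systems with prescribed triples form an algebraic variety. Correcting a statement of Kato [7], they also showed that the polarized horizontal points of this variety become IMHM after a triangular substitution in the $N_j$.

In one variable, and in the two-variable examples of [2, §6.5], the variety is an affine space. Kerr, Pearlstein and Robles [8, §1.1] later observed that there are typically infinitely many conjugacy classes of nilpotent orbits when $r>1$, and studied a coarser classification. We know of no earlier description of the singularities that these varieties can have.

In §2 we give them a scheme structure by linear and bilinear equations, and show that they contract onto the $\mathrm{SL}_2$-orbit. Our main results, Theorems 3.1 and 3.2, concern *Murphy's law* in the sense of Vakil [16], in characteristic zero: every singularity defined over $\mathbb Q$ occurs, up to a smooth factor. For Deligne systems and for IMHM, the law holds with two variables and fails with one. For pure polarized nilpotent orbits of weight at most $w$ in at most $r$ variables, the outcome is as follows.

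| | $r\le2$ | $r=3$ | $r=4$ | $r\ge5$ |
|---|---|---|---|---|
| $w\le1$ | affine spaces | affine spaces | affine spaces | affine spaces |
| $w=2$ | affine spaces | local complete intersections | ? | Murphy's law |
| $w=3,4$ | affine spaces | ? | Murphy's law | Murphy's law |
| $w\ge5$ | affine spaces | Murphy's law | Murphy's law | Murphy's law |

We do not settle the three pairs $(w,r)=(2,4),(3,3),(4,3)$. Where the law holds, the singularities occur at real points with a neighborhood consisting of genuine nilpotent orbits. Thus the Hodge–Riemann relations do not restrict them.

As in [16], and in Payne's work on families of filtrations [13], the singularities come from Mnëv's theorem on plane configurations [12]. The difficulty is to encode a configuration so that *every* deformation of the $N_j$ comes from a deformation of the configuration. After some preparation in §3, this is done for mixed systems in §4, for $(w,r)=(5,3)$ in §5, and for $(3,4)$ and $(2,5)$ in §6.

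## 2. Deligne systems of a fixed type

Throughout, $K$ is a field of characteristic zero, and $S(c)$ is the irreducible $\mathrm{sl}_2$-module of dimension $c+1$.

2.1. **Deligne's construction.** A *grading* is a semisimple endomorphism with integer eigenvalues; it splits an increasing filtration. A *Deligne system* $(W,N_1,\dots,N_r;Y^r)$ on a finite dimensional space $V$ consists of a filtration $W=W^0$, commuting nilpotent operators $N_j$, and a grading $Y^r$, such that:

- the relative weight filtrations $W^j=M(N_j,W^{j-1})$ exist, and this identity persists on each $W^k_\ell$ with $k<j-1$;
- $N_j$ preserves every $W^k$, and lowers it by two if $k\ge j$;
- $Y^r$ splits $W^r$, preserves every $W^k$, and satisfies $[Y^r,N_j]=-2N_j$.

**Theorem 2.1** (Deligne; see [2, 6.10, 6.22, 6.24]). *For $j=r,\dots,1$ there is a unique grading $Y^{j-1}$ of $W^{j-1}$ that commutes with $Y^j$ and satisfies $[\hat N_j^+,N_j-\hat N_j]=0$. Here $\hat N_j$ is the component of $N_j$ of weight zero for $Y^{j-1}$, and $\hat N_j^+$ completes $\hat N_j$ and $H_j=Y^j-Y^{j-1}$ to an $\mathrm{sl}_2$-triple $\mathfrak s_j$. The $\mathfrak s_j$ commute with each other and with $Y^0$, and each $(W,N_1,\dots,N_j;Y^j)$ is a Deligne system.*

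2.2. **The equations.** A *type* $\tau=(V,Y^0,\mathfrak s_1,\dots,\mathfrak s_r)$ consists of a grading $Y^0$ and commuting $\mathrm{sl}_2$-triples that commute with $Y^0$. As in [2, Example 6.65], a triple may be zero. Put $Y^j=Y^0+H_1+\dots+H_j$, and let $W^j$ be the filtration split by $Y^j$.

*Definition* 2.2. Let $X_\tau$ be the affine scheme of tuples $N_j=\hat N_j+\eta_j\in\mathrm{End}(V)$ such that

(E1) $N_j$ preserves $W^0$, $[Y^j,N_j]=-2N_j$ and $[\hat N_j^+,\eta_j]=0$;

(E2) $N_j$ commutes with $\mathfrak s_k$ for $k>j$;

(E3) $[N_i,N_j]=0$ for all $i,j$.

**Theorem 2.3.** (a) *The $K$-points of $X_\tau$ are the Deligne systems to which Theorem 2.1 attaches the type $\tau$.*

(b) *There is an action of $\mathbb G_m$ on $X_\tau$ with positive weights in the coordinates $\eta_j$. Thus $X_\tau$ is a cone with vertex $(\hat N_j)$, and it is smooth only if it is an affine space.*

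*Proof.* Take a point of $X_\tau$ with values in any $K$-algebra. By (E1), $\eta_j$ is a sum of highest weight vectors for $\mathfrak s_j$, and the one of weight $m\ge0$ has weight $-m-2$ for $Y^{j-1}$.

We claim that $N_i$ preserves every $W^k$. Suppose that it preserves $W^{k-1}$ but has a nonzero component of weight $\nu>0$ for $Y^k$. This component commutes with $N_k$. Its part of largest $Y^{k-1}$-weight $\mu\le0$ therefore commutes with $\hat N_k$. That part has $H_k$-weight $\nu-\mu>0$, and $\operatorname{ad}\hat N_k$ is injective in positive weights. This contradiction proves the claim.

(a) At a $K$-point, $N_j$ induces $\hat N_j$ on $\mathrm{Gr}^{W^{j-1}}$ and has weight $-2$ for $Y^k$ when $k\ge j$. Hence $W^j=M(N_j,W^{j-1})$. The same argument applies on $W^k_\ell$ for $k<j$, because this subspace is stable under $N_j$, $Y^{j-1}$ and $\mathfrak s_j$. So we have a Deligne system, and its type is $\tau$ by the uniqueness in Theorem 2.1.

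Conversely, a system of type $\tau$ satisfies (E1) and (E3). For $k>j$, the operator $N_j$ has weight $-2$ for both $Y^{k-1}$ and $Y^k$, so it commutes with $H_k$. Decomposing $[N_j,N_k]=0$ under $Y^{k-1}$ gives $[N_j,\hat N_k]=0$. This yields (E2).

(b) Put $t\cdot N_j=t^{-2(r-j+1)}\mathrm{Ad}(t^{-Y^0-\dots-Y^r})N_j$. This fixes $\hat N_j$ and preserves the equations. A component of $\eta_j$ with $Y^k$-weights $\nu_k$ is multiplied by $t^{-\nu_0-\dots-\nu_{j-1}}$. The exponent is positive, since all $\nu_k\le0$ and $\nu_{j-1}\le-2$. Finally, a positively graded algebra that is regular at the vertex is a polynomial ring. □

*Remark* 2.4. In [2, Theorem 6.55] one fixes $W$ rather than $Y^0$. The possible $Y^0$ form a torsor under the unipotent group of automorphisms that commute with the $\mathfrak s_j$ and induce the identity on $\mathrm{Gr}^W$; cf. [2, Lemma 6.47]. So the variety considered there is the product of $(X_\tau)_{\rm red}$ with an affine space.

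2.3. **Polarized types.** Let $K=\mathbb R$. A *polarized type* is a type together with a filtration $F$ and forms $Q_k$ on $\mathrm{Gr}^W_k$ such that:

- $(F,W^r)$ is an $\mathbb R$-split mixed Hodge structure with grading $Y^r$;
- $Y^0$ and the $H_j$ have Hodge type $(0,0)$, and the $\hat N_j$ have type $(-1,-1)$;
- on each $\mathrm{Gr}^W_k$, the $\mathfrak s_j$ are infinitesimal isometries and $\sum\hat N_j$ polarizes the mixed Hodge structure.

It has *weight* $w$ if $Y^0=w\,\mathrm{Id}$ and $V^{p,q}=0$ unless $0\le p,q\le w$.

Let $X^h_\tau\subset X_\tau$ be the closed subscheme where the $N_j$ have type $(-1,-1)$ and are infinitesimal isometries of $\mathrm{Gr}^W$. It is stable under $\mathbb G_m$, and its real points include all IMHM of type $\tau$ with the given $F$ and $Q_k$. In the other direction we need a locally uniform version of [2, Theorem 6.43]. The rescaling argument is the one used there and in [7].

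**Proposition 2.5.** *The substitution $\phi_a(N_j)=\sum_{k\le j}a^{j-k}N_k$ is an automorphism of $X^h_\tau$. If $\Omega\subset X_\tau^h(\mathbb R)$ is bounded and $a\gg0$, then every point of $\phi_a(\Omega)$ is an IMHM, and hence a nilpotent orbit in the pure case.*

*Proof.* The first statement follows from (E1)–(E3). Let $J\subset\{1,\dots,r\}$ have largest element $m$, and let $z_j>0$. Then
$$N=\sum_{j\in J}z_j\phi_a(N_j)=\sum_{k\le m}y_kN_k,\qquad y_m>0,\quad y_k\ge ay_{k+1}\ \ (k<m).$$
On $\mathrm{Gr}^W$, conjugate by the real isometry $\prod_{k\le m}y_k^{H_k/2}$, which preserves $F$. Then $y_j\hat N_j$ becomes $\hat N_j$. A component of $\eta_j$ with weights $\nu_k$ appears with coefficient $\prod_{1\le k<j}(y_k/y_{k+1})^{\nu_k/2}\le 1/a$, and $\eta_1$ vanishes on $\mathrm{Gr}^W$. So $N$ becomes $\sum_{j\le m}\hat N_j+O(1/a)$, uniformly in $z$ and on $\Omega$.

The hard Lefschetz property and the polarization condition are open. Hence $M(N,W)=W^m$, and each $\phi_a(N_j)$ with $j\in J$ lowers this filtration by two. If $m=r$, then $N$ polarizes the split mixed Hodge structure on each $\mathrm{Gr}^W_k$, so $e^{iN}F$ induces a polarized Hodge structure there [4, §3]. These facts give the axioms of an IMHM [2, Definition 6.2]. □

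2.4. **Few variables and low weight.** The first two cases of (a) below are essentially contained in [2, 6.50 and 6.61].

**Proposition 2.6.** (a) *The schemes $X_\tau$ and $X^h_\tau$ are affine spaces if $r=1$, or if $W$ is pure and $r=2$. The scheme $X_\tau^h$ is an affine space in weight $w\le1$.*

(b) *If $(w,r)=(2,3)$, then $X^h_\tau$ is a local complete intersection. It can be singular.*

*Proof.* (a) Only (E3) can be nonlinear. If $W$ is pure then $\eta_1=0$, so the equations involving $N_1$ are linear. If $w\le1$, there are no nonzero endomorphisms of type $(-2,-2)$, and (E3) is automatic.

(b) Let $\mathfrak g=\mathrm{End}(V,Q)$ and $\mathfrak k_p=\mathfrak g_{\mathbb R}^{-p,-p}\cap\ker\operatorname{ad}\hat N_1\cap\ker\operatorname{ad}\hat N_3^+$. Then $X_\tau^h$ is the zero scheme of $[N_2,\eta_3]\in\mathfrak k_2$ in an affine space of pairs $(N_2,\eta_3)$, with $\eta_3\in\mathfrak k_1$.

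The $\mathfrak s_2$-highest vectors in $\mathfrak k_2$ form a complement to $[\hat N_2,\mathfrak k_1]$. They come from summands $S(a)\otimes S(b)\otimes S(c)$ of $\mathfrak g$ with $-a+b+c=-4$. As $a+b+c\le4$, we must have $(a,b,c)=(4,0,0)$. Write the $S(2)$-isotypic part of $V$ under $\mathfrak s_1$ as $B\otimes S(2)$, with $B$ Euclidean. The complement is then $\mathfrak{so}(B)\hat N_1^2$.

Restrict to the subspace $N_2=\hat N_2+\alpha\hat N_1$, $\eta_3=\beta\hat N_1+\zeta$. Here $\alpha,\beta$ are symmetric operators on $B$, and $\zeta$ lies in a fixed complement to $\ker\operatorname{ad}\hat N_2$ in $\mathfrak k_1$. The equation becomes $[\alpha,\beta]\hat N_1^2+[N_2,\zeta]=0$. Near the vertex this says $\zeta=0$ and $[\alpha,\beta]=0$.

Commuting pairs of symmetric matrices have codimension $\dim\mathfrak{so}(B)$ [1]. So the restricted equations, and therefore the original ones, have codimension $\dim\mathfrak k_2$ at the vertex. Thus $X_\tau^h$ is a complete intersection there, and everywhere by Theorem 2.3(b).

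If $V=\mathbb R^2\otimes S(2)$ and $\mathfrak s_2=\mathfrak s_3=0$, then $X_\tau^h$ is the singular quadric $[\alpha,\beta]=0$. □

## 3. Murphy's law

In this section we state the main theorems and collect the tools for their proofs.

3.1. **The main theorems.** Call two germs of $K$-schemes at $K$-points *equivalent* if their complete local rings become isomorphic after adjoining finitely many power series variables to each. A class of $K$-schemes *satisfies Murphy's law* if, for every scheme $Z$ of finite type over $\mathbb Q$ and every $z\in Z(K)$, some germ of a scheme in the class is equivalent to $(Z_K,z)$. The underlying reduced varieties then realize all reduced germs of this kind.

**Theorem 3.1.** *The schemes $X_\tau$ in two variables satisfy Murphy's law over every field of characteristic zero. The schemes $X^h_\tau$ of mixed polarized types in two variables satisfy it over $\mathbb R$. Both statements fail in one variable.*

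**Theorem 3.2.** *Consider the schemes $X_\tau^h$ of polarized types of weight at most $w$ in at most $r$ variables.*

(a) *They satisfy Murphy's law over $\mathbb R$ if $w\ge5$ and $r\ge3$, if $w\ge3$ and $r\ge4$, or if $w\ge2$ and $r\ge5$. The limit mixed Hodge structure can be taken to be Hodge–Tate.*

(b) *They do not satisfy it if $w\le1$, if $r\le2$, or if $(w,r)=(2,3)$.*

The negative statements follow from Proposition 2.6, and the positive ones are proved in §§4–6. Proposition 2.5 then gives:

**Corollary 3.3.** *In the polarized cases, each singularity occurs at a point near which all real points of $X^h_\tau$ are IMHM. In Theorem 3.2(a) they are nilpotent orbits.*

3.2. **Plane configurations.** We use Mnëv's theorem in the form due to Lafforgue [10, Théorème I.14]; see [3, Theorem 5.3] for a proof, and also [11].

**Theorem 3.4.** *For every affine scheme $Z$ of finite type over $\mathbb Z$, there is a rank three matroid whose scheme of realizations in $\mathbb P^2$, modulo the free action of $\mathrm{PGL}_3$, is an open subscheme of some $Z\times\mathbb A^m$ that surjects onto $Z$.*

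As $K$ is infinite, every $K$-point of $Z$ lifts to a realization over $K$. We therefore fix distinct points $[v_1],\dots,[v_n]\in\mathbb P^2(K)$, not all collinear. Let $\mathcal L$ be the set of collinear triples. Let $\mathcal C$ be the germ at $([v_p])$ of the subscheme of $(\mathbb P^2)^n$ on which the determinants of these triples vanish. It suffices to realize $\mathcal C$ up to equivalence.

A *deformation* of a point is a lifting of it to an Artin local $K$-algebra $(R,\mathfrak m)$ with residue field $K$. A formally smooth map between deformation functors gives an equivalence of germs. We call a choice *free* if it ranges over a smooth $R$-scheme whose formation commutes with base change; a basis or a vector of a free module is an example. Adding or forgetting free choices does not change the equivalence class.

Two standard facts will be used repeatedly. Generalized eigenspace decompositions lift uniquely to $R$. A map of finite free $R$-modules that is injective modulo $\mathfrak m$ is split injective.

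3.3. **Hodge–Tate types as modules.** Let $K=\mathbb R$ and $R[x]=R[x_1,\dots,x_k]$. A *module of level* $\ell$ is a graded $R[x]$-module $M=M_0\oplus\dots\oplus M_\ell$, finite and free over $R$, with a perfect symmetric pairing $M_i\times M_{\ell-i}\to R$ for which the $x_j$ are self-adjoint.

Over $\mathbb R$, call $M$ *positive* if, for $2i\le\ell$, the map $x_1^{\ell-2i}:M_i\to M_{\ell-i}$ is bijective and $(-1)^i\langle u,x_1^{\ell-2i}u\rangle$ is positive definite on $M_i\cap\ker x_1^{\ell-2i+1}$. Give $M_i$ the Hodge type $(\ell-i,\ell-i)$, and put $Q(u,v)=(-1)^i\langle u,v\rangle$ for $u\in M_i$. Positivity then says that $x_1$ polarizes this mixed Hodge structure. The infinitesimal isometries of type $(-1,-1)$ are the self-adjoint operators of degree one. We regard $S(c)=\mathbb R[f]/(f^{c+1})$, with $\langle f^i,f^{c-i}\rangle=1$, as a positive module of level $c$.

A *coupling of degree* $d$ between $M$ and $M'$ is a linear form on $(M\otimes_{R[x]}M')_d$. Equivalently, it is a homomorphism $M\to M'$ of degree $\ell'-d$, where $\ell'$ is the level of $M'$. A *self-coupling* is a symmetric coupling of $M$ with itself.

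**Lemma 3.5.** *Let $M^c$ be positive modules of level $w-c$ in $r-1$ variables. Let $\tau$ be the polarized type of weight $w$ on $V=\bigoplus_cM^c\otimes S(c)$ with $\hat N_1=x_1$, $\hat N_r=f$, and all other $\hat N_j$ zero. A point of $X_\tau^h$ consists of module structures on the $M^c$, with the given $x_1$ and pairing, and one coupling of degree $d$ between $M^c$ and $M^{c'}$ for each $c\le c'$ and each $d$ with*
$$w-1-c-c'\le d\le w-1-c'. \tag{3.6}$$
*For $c=c'$ it is a self-coupling.*

*Proof.* By (E2), the $N_j$ with $j<r$ act on the spaces $M^c$, and they define the module structures. By (E1), $\eta_r$ is a sum of terms $\psi\otimes h$. Here $h\in\mathrm{Hom}(S(c),S(c'))$ is a highest vector of weight $m\in\{|c-c'|,|c-c'|+2,\dots,c+c'\}$, and $\psi:M^c\to M^{c'}$ has $H_1$-weight $-m-2$.

By (E3), $\psi$ is a homomorphism. Since $M^c_i$ has $H_1$-weight $w-c-2i$, it is a coupling of degree $w-1-(c+c'+m)/2$. This gives (3.6). Self-adjointness of $\eta_r$ determines the terms with $c>c'$ from those with $c<c'$. For $c=c'$ the operator $h=(\hat N_r^+)^{m/2}$ is self-adjoint, so $\psi$ must be too. □

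When deforming these data we may let $x_1$ and the pairings vary as well. Indeed, the Lefschetz decomposition lifts to $R$, and a free choice of orthonormal bases of the primitive parts trivializes them.

## 4. Mixed systems in two variables

This section proves Theorem 3.1.

4.1. **The type.** Number the collinear triples $L_1,\dots,L_k$, put $L_0=\emptyset$, and fix $D>k+3$. Let $C^0=K^3$ and $s_0=0$. For $1\le c\le k$ let $C^c=K$ and $s_c=c+2$. Define graded spaces
$$M^c=C^c\oplus\bigoplus_{p\notin L_c}I^c_p .$$
Here $C^c$ has degree zero, and $I_p^c$ has basis $u^c_p,\hat N_1u^c_p,\dots,\hat N_1^{Dp-1}u^c_p$ in degrees $-Dp,\dots,-1$. The operator $\hat N_1$ kills $C^c$ and the last vector of each string.

Let $Y^0$ be $-s_c$ on $C^c$ and $Dp+1-s_c$ on $I^c_p$. Let $Y^1$ be $-2i-s_c$ in degree $i$. Put $V=\bigoplus_c M^c\otimes S(c)$, with $\mathfrak s_2$ acting on the second factors.

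4.2. **The equations.** By (E1) and (E2), $\eta_1$ acts on each $M^c$, has degree one, and commutes with $\hat N_1^+$. It is therefore determined by its values on the last vectors of the strings, and these are arbitrary vectors $v^c_p\in C^c$. Thus $M^c$ is generated over $K[N_1]$ by $C^c$ and the $u_p^c$, with relations
$$N_1^{Dp}u^c_p=v^c_p,\qquad N_1C^c=0 .$$

As in Lemma 3.5, $\eta_2$ is a collection of $W$-preserving homomorphisms $\psi:M^c\to M^{c'}$, one for each ordered pair $(c,c')$ and each $m=|c-c'|,|c-c'|+2,\dots,c+c'$. The degree of $\psi$ is $(m+2+s_c-s_{c'})/2$. This is zero if $c=0<c'$, and positive otherwise.

If the degree is positive, then $C^c$ and all the relations land in positive degrees, where $M^{c'}$ vanishes. So the $\psi(u^c_p)$ range freely over fixed vector spaces.

Now let $\psi:M^0\to M^c$ have degree zero, and let $h_c:K^3\to K$ be its restriction to $C^0$. By degree, $\psi(u^0_p)$ involves only strings $I^c_q$ with $q\ge p$. Since $\psi$ preserves $W$ and $D>s_c$, it involves only strings with $q\le p$. Hence $\psi(u^0_p)=y_{c,p}u^c_p$ for $p\notin L_c$, and $\psi(u_p^0)=0$ for $p\in L_c$. The equations of $X_\tau$ are therefore
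$$h_c(v^0_p)=0\quad(p\in L_c),\qquad h_c(v^0_p)=y_{c,p}\,v^c_p\quad(p\notin L_c).$$

Take a point with $v^0_p=v_p$, and with $h_c\ne0$ and $v^c_p\neq0$ for $c\ge1$. The second set of equations determines the $y_{c,p}$. The first says that the triple $L_c$ stays collinear, and determines $h_c$ up to a unit. So the germ is equivalent to $\mathcal C$.

Finally let $K=\mathbb R$. The eigenvalues of $Y^2$ are even, so they define a Hodge–Tate structure for which all $N_j$ have type $(-1,-1)$. By the choice of $D$, each nonzero $\mathrm{Gr}^W_i$ is either $C^0$ or a single $S(a)\otimes S(c)$; give it the standard polarization. On it $N_1$ induces $\hat N_1$, and $\eta_2$ induces a combination of the operators $\hat N_1^{\,j+1}(\hat N_2^+)^j$. These are infinitesimal isometries, so $X^h_\tau=X_\tau$. This proves Theorem 3.1. □

## 5. Three variables in weight five

The goal of this section is Theorem 3.2(a) for $(w,r)=(5,3)$. We first express $\mathcal C$ by orthogonality conditions on subspaces, and then impose these conditions by couplings.

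5.1. **Bi-Lagrangian subspaces.** Let $U_2=\bigoplus_p\Pi_p$, where $\Pi_p$ is a plane with basis $u_p,u'_p$. Put $\omega_{22}=\sum u_p^*\wedge u_p'^*$ and $\omega'=\sum\lambda_pu_p^*\wedge u_p'^*$, with distinct nonzero real $\lambda_p$. For $i\in I=\{0,\infty\}\cup\mathcal L$ define
$$\Lambda_0=\mathrm{span}(u_p),\qquad\Lambda_\infty=\mathrm{span}(u'_p),\qquad\Lambda_L=\mathrm{span}(u_p,\,u'_q\mid p\in L,\ q\notin L).$$
Let $\mathcal R\subset\Lambda_0$ be the kernel of $u_p\mapsto v_p$. Then $\mathcal R\cap\Lambda_L$ is a line, spanned by a vector with support exactly $L$.

Put $U_1=U_2^*$ and $U_0=\mathcal R^\perp\subset U_2^*$. Let $\omega_{02}$ and $\omega_{12}$ be the natural pairings with $U_2$, and let $\omega_{11}$ be the symplectic form on $U_1$ inverse to $\omega'$. Define
$$\Lambda_{0,i}=(\Lambda_i+\mathcal R)^\perp,\qquad\Lambda_{1,i}=\Lambda_i^\perp,\qquad\Lambda_{2,i}=\Lambda_i .$$
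These spaces are nonzero, $\Lambda_{c,0}+\Lambda_{c,\infty}=U_c$, and
$$\omega_{cc'}(\Lambda_{c,i},\Lambda_{c',i})=0\qquad\text{for } i\in I,\quad cc'\in\{02,11,12,22\}. \tag{5.1}$$

**Lemma 5.2.** *Consider the scheme of forms $\omega_{cc'}$ and subspaces $\Lambda_{c,i}\subset U_c$ satisfying (5.1), with $\omega_{11}$ and $\omega_{22}$ alternating. Its germ at the above point is equivalent to $\mathcal C$.*

*Proof.* Take a deformation, and write $\Lambda_i=\Lambda_{2,i}$. Use $\omega_{12}$ to identify $U_1$ with $U_2^*$. Use $\omega_{02}$ to identify $U_0$ with $\mathcal R^\perp$, for a direct summand $\mathcal R\subset U_2$.

The equations for $11$, $12$ and $22$ say that $\Lambda_{1,i}=\Lambda_i^\perp$, and that $\Lambda_i$ is Lagrangian for both $\omega_{22}$ and $\omega'=\omega_{11}^{-1}$. We use the usual description of such subspaces; cf. [9]. Write $\omega'=\omega_{22}(J\cdot,\cdot)$. The generalized eigenspaces $\Pi_p$ of $J$ have rank two and are orthogonal for both forms. A common Lagrangian is $J$-stable, so it is a sum of lines $\ell_{i,p}\subset\Pi_p$. Conversely, every such sum is a common Lagrangian.

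The equation for $02$ says that $\Lambda_i+\mathcal R$ is a direct summand of the same rank as modulo $\mathfrak m$, and it determines $\Lambda_{0,i}$. For $i=\infty$ this is no condition. For $i=0$ it says $\mathcal R\subset\Lambda_0$. After a choice of basis of $\Lambda_0/\mathcal R$, the lines $\ell_{0,p}$ then give $n$ points of $\mathbb P^2(R)$.

For $i=L$ it says that $\mathcal R\cap\Lambda_L$ contains a vector $\rho$ that is nonzero modulo $\mathfrak m$. If $p\notin L$, the lines $\ell_{0,p}$ and $\ell_{L,p}$ are complementary, so $\rho_p=0$. If $p\in L$, then $\rho_p$ generates both lines. Thus the condition is that $\ell_{L,p}=\ell_{0,p}$ for $p\in L$, and that the triple $L$ is collinear. All remaining choices are free. □

5.2. **The modules.** Let $E$ carry a nondegenerate symmetric form $g$, a self-adjoint operator $T$ and a nondegenerate subspace $P$. For $\ell\ge3$ we obtain a module of level $\ell$ in two variables,
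$$M=P\oplus E\oplus\dots\oplus E\oplus E/P^\perp,$$
where $x_1$ is induced by the identity and $x_2$ by $T$. It is positive if $g$ is positive on $P$ and negative on $P^\perp$. Every deformation has the same form: identify the middle terms by $x_1$, and put $T=x_1^{-1}x_2$.

Take two such modules. For a bilinear form $b$ on $E\times E'$, put $\partial b=b(T\cdot,\cdot)-b(\cdot,T'\cdot)$. If $2\le d<\min(\ell,\ell')$, compatibility with $x_1$ says that all components of a coupling of degree $d$ are restrictions of one form $b$. Compatibility with $x_2$ then says:

- for $d\ge3$, that $\partial b=0$;
- for $d=2$, that $\partial b$ descends to a form $\omega$ on $E/P\times E'/P'$.

For a self-coupling, $b$ is symmetric and $\omega$ is alternating.

**Lemma 5.3.** *Suppose that, modulo $\mathfrak m$, the operator $T'$ is diagonalizable and has no eigenvector in $P'$. Then $(M\otimes_{R[x]}M')_1$ is a free $R$-module. Hence couplings of degree one are free choices.*

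*Proof.* This module is the cokernel of
$$(P\otimes P')^2\to(E\otimes P')\oplus(P\otimes E'),\qquad(\xi_1,\xi_2)\mapsto(\xi_1+T\xi_2,\,-\xi_1-T'\xi_2).$$
It suffices to prove injectivity modulo $\mathfrak m$. A nonzero element of the kernel gives $0\ne\xi\in P\otimes P'$ with $T\xi=T'\xi$. This common value lies in $(E\otimes P')\cap(P\otimes E')=P\otimes P'$. So the space of such $\xi$ is $T'$-stable, and contains an eigenvector of $T'$. Then $P'$ contains one too, a contradiction. □

5.3. **The nilpotent orbit.** Put
$$E_{0,i}=\Lambda_{0,i},\qquad E_{1,i}=\Lambda_{1,i}\oplus\Lambda_i^*,\qquad E_{2,i}=\Lambda_i,\qquad E_c=\bigoplus_{i\in I}E_{c,i}.$$
Let $\pi_c:E_c\to U_c$ be the surjection given by the inclusions of the $\Lambda_{c,i}$, and by zero on $\Lambda_i^*$. Let $P_c=\ker\pi_c$. Let $T_c$ act on $E_{c,i}$ by $t_i$, where the $t_i\in\mathbb R$ are distinct.

Choose a basis of $E_c$ adapted to the decomposition, and a subset of it that maps to a basis of $U_c$. Let $g_c$ be diagonal, with entries $-\epsilon$ on this subset and $1$ elsewhere. For small $\epsilon>0$ it is positive on $P_c$, and hence negative on $P_c^\perp$. We obtain positive modules $M^0,M^1,M^2$ of levels $5,4,3$.

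Apply Lemma 3.5 with $w=5$. By (3.6) the couplings have the following degrees.

| $cc'$ | $00$ | $01$ | $02$ | $11$ | $12$ | $22$ |
|---|---|---|---|---|---|---|
| $d$ | $4$ | $3$ | $2$ | $2,3$ | $1,2$ | $0,1,2$ |

We choose them as follows.

- The self-couplings of degree at least three are $g_c(\theta_c\cdot,\cdot)$, where $\theta_0$ and $\theta_1$ are diagonal with simple spectrum.
- The coupling $01$ is block diagonal, and all its entries on $E_{0,i}\times E_{1,i}$ are nonzero.
- In degree two we solve $\partial b_{cc'}=\omega_{cc'}(\pi_c\cdot,\pi_{c'}\cdot)$. This is possible by (5.1), and leaves the diagonal blocks arbitrary. We let those of $b_{12}$ restrict to the natural pairing on $\Lambda_i^*\times E_{2,i}$.
- The couplings of degree at most one are zero.

**Proposition 5.4.** *The germ of $X^h_\tau$ at this point is equivalent to $\mathcal C$.*

*Proof.* Take a deformation. Let $E_{c,i}$ denote the generalized eigenspaces of $T_c$, and identify $E_c/P_c$ with $U_c\otimes R$ by a free choice.

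For $c=0,1$, the operator $T_c$ commutes with $\theta_c$, so it is diagonal in an eigenbasis of $\theta_c$. The coupling $01$ satisfies $\partial b=0$ and has unit entries on $E_{0,i}\times E_{1,i}$. Hence $T_0$ and $T_1$ act on $E_{0,i}$ and $E_{1,i}$ by one scalar $t_i\in R$.

It follows that $\pi_1(E_{1,i})$ is isotropic for $\omega_{11}$. It contains a direct summand of rank $n$, which is Lagrangian, so it equals that summand. Therefore $P_1\cap E_{1,i}$ is a direct summand lifting $\Lambda_i^*$. For $u\in P_1\cap E_{1,i}$ and $v\in E_{2,i}$ we have
$$0=\partial b_{12}(u,v)=b_{12}(u,(t_i-T_2)v).$$
The form $b_{12}$ pairs these two modules perfectly, so $T_2=t_i$ on $E_{2,i}$.

Consequently every $\partial b$ vanishes on the diagonal blocks. The direct summands $\Lambda_{c,i}=\pi_c(E_{c,i})$ thus satisfy (5.1).

Conversely, suppose a deformation of the data (5.1) is given. The scalars $t_i$, the decompositions of the $E_c$, the forms $g_c$ on the summands, and the surjections $E_{c,i}\to\Lambda_{c,i}$ are free choices. For couplings of degree at least two, the diagonal blocks are free, and the other blocks are determined because $t_i-t_j$ is a unit. Couplings of degree zero are free. Those of degree one are free by Lemma 5.3, since $\pi_2$ is injective on each $E_{2,i}$ modulo $\mathfrak m$. Lemma 5.2 now completes the proof. □

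## 6. Weights two and three

It remains to treat $(w,r)=(3,4)$ and $(2,5)$. Both cases rest on the same module of level two.

6.1. **Eigenvectors of a pencil.** Let $M$ be a module of level two in three variables. A *probe* of $M$ is a triple $(s,t,\varphi)$, with $s,t\in R$ and $\varphi\in M_1^*$, such that on $M_0$
$$\varphi\circ x_2=se,\qquad\varphi\circ x_3=te,\qquad\text{where } e=\varphi\circ x_1 .$$

**Proposition 6.1.** *There is a positive module $M$ with probes $(s_k,t_k,\varphi_k)$, $1\le k\le m$, such that:*

(a) *the $e_k$ span $M_0^*$;*

(b) *the deformations of $M$ together with its probes form a germ equivalent to $\mathcal C$;*

(c) *for every such deformation, self-couplings of $M$ of degrees zero and one are free choices.*

*Proof.* Dualize the configuration. In general affine coordinates we get lines $\ell_p:t=a_ps+b_p$ with distinct slopes, and $\mathcal C$ parametrizes the deformations in which concurrent lines stay concurrent. The lines are not all concurrent, so each contains at least two intersection points.

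Let $E=\bigoplus_pE_p$ with $\dim E_p=2$, and let $a,b\in\mathrm{End}(E)$ act on $E_p$ by $a_p,b_p$. Put
$$M_0=E^*,\qquad M_1=x_1M_0\oplus x_2M_0,\qquad x_3u=x_2\,a^*u+x_1\,b^*u. \tag{6.2}$$
Choose a Euclidean form on $M_0$ making the $E_p^*$ orthogonal. Give $M_1$ the orthogonal sum of this form on $x_1M_0$ and its negative on $x_2M_0$. With $M_2=M_0^*$ this defines a positive module.

In degrees zero and one, every deformation is again of the form (6.2), for some $a,b\in\mathrm{End}(E\otimes R)$. A probe is the same as a triple $(s,t,e)$ with
$$(sa+b)e=te. \tag{6.3}$$
For each intersection point $q$, choose finitely many vectors of $\bigoplus_{\ell_p\ni q}E_p$ that have all components nonzero and lie on no common quadric. Use them as probes with $(s,t)=q$. Then (a) holds.

Take a deformation, and let $E_p$ now denote the generalized eigenspaces of $a$. Write $a|_{E_p}=a_p+a_p^\circ$ and $b_{pp}=b_p+b_p^\circ$, with $a_p,b_p\in R$ and $a^\circ_p,b^\circ_p$ traceless. Consider a probe at $q\in\ell_p$. Wedging the $E_p$-component of (6.3) with $e_p$ gives
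$$e_p\wedge\Big((sa^\circ_p+b^\circ_p)e_p+\sum_{p'\ne p}b_{pp'}e_{p'}\Big)=0 .$$
Regard these equations as a homogeneous linear system over $R$ in the unknowns $a^\circ_p$, $b^\circ_p$ and $b_{pp'}$.

We claim that its reduction modulo $\mathfrak m$ has only the zero solution. For any solution, the left side is a quadratic form in $e\in\bigoplus_{\ell_{p'}\ni q}E_{p'}$, and it vanishes identically by the choice of probes. Hence $b_{pp'}=0$ whenever $\ell_{p'}\ni q$. Moreover, the traceless operator $s(q)a_p^\circ+b_p^\circ$ has every vector as an eigenvector, so it is zero. Any two lines meet, and each line contains two intersection points with different values of $s$. The claim follows.

Thus the unknowns vanish over $R$, and (6.3) becomes $(a_ps+b_p-t)e_p=0$ for all $p$. If $q\notin\ell_p$, this says $e_p=0$. If $q\in\ell_p$, it says that $(s,t)$ lies on the deformed line. So the lines define a point of $\mathcal C$, the pairs $(s_k,t_k)$ are determined, and the remaining components of the $e_k$ are free.

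The $R[x]$-module generated by $M_0$ with relations (6.2) is now
$$\tilde M=\bigoplus_pE_p^*\otimes R[x]/(x_3-a_px_2-b_px_1).$$
Since the slopes differ by units, $\tilde M\otimes_{R[x]}\tilde M$ is a direct sum of polynomial rings over $R$. Each of its graded pieces is therefore free. Completing $M_0\oplus M_1$ to a module of level two amounts to choosing a symmetric linear form on the piece of degree two, lifting the given one. This proves (b). The pieces of degrees zero and one agree with those of $M\otimes_{R[x]}M$, which proves (c). □

Fix such an $M$. Let $B=\mathbb R^m$ with its Euclidean form $(\ ,\ )$. Put $\alpha_1=1$, $\alpha_2=\mathrm{diag}(s_k)$ and $\alpha_3=\mathrm{diag}(t_k)$, and let $\lambda$ be a diagonal operator with simple spectrum.

6.2. **Four variables in weight three.** Apply Lemma 3.5 with $w=3$ and $r=4$ to
$$M^0=B\otimes S(3),\quad x_j=\alpha_j\otimes f,\qquad\text{and}\qquad M^1=M.$$
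By (3.6), a point of $X_\tau^h$ consists of the two module structures, a self-coupling of $M^0$ of degree two, a coupling between $M^0$ and $M$ of degree one, and self-couplings of $M$ of degrees zero and one.

The module $M^0$ and its self-coupling amount to three commuting symmetric operators $\alpha_2,\alpha_3,\lambda$ on $B$. Start from the operators chosen above. In any deformation they are diagonal in an orthonormal eigenbasis of $\lambda$, and this basis and the eigenvalues of $\lambda$ are free. A coupling of degree one between $M^0$ and $M$ is then exactly a collection of $m$ probes, where $(s_k,t_k)$ are the joint eigenvalues of $\alpha_2,\alpha_3$.

Take the point given by the probes of Proposition 6.1, with zero self-couplings of $M$. By (b) and (c), the germ of $X^h_\tau$ there is equivalent to $\mathcal C$.

6.3. **Five variables in weight two.** Let $V=M\oplus(B\otimes S(1)\otimes S(1))$, and write $f',f''$ for the nilpotent operators on the two factors $S(1)$. Take
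$$\hat N_1=x_1\oplus f',\qquad\hat N_4=0\oplus f'',\qquad\hat N_2=\hat N_3=\hat N_5=0 .$$
This is a polarized type of weight two, with $V_0=M_0\oplus B$ and $V_1=M_1\oplus f'B\oplus f''B$. The spaces $f'B$ and $f''B$ are isotropic, and $\langle f'y,f''z\rangle=(y,z)$.

A self-adjoint operator of degree one is determined by its restriction to $V_0$, which is arbitrary. For $u\in M_0$ and $y\in B$ write
$$N_ju=\theta_ju+f'\chi_ju+f''\psi_ju,\qquad N_jy=\sigma_jy+f'\alpha_jy+f''\lambda_jy .$$
The components $\chi_j,\theta_j,\alpha_j,\psi_j,\sigma_j,\lambda_j$ have $H_4$-weights $1,0,0,-1,-1,-2$. The $\alpha_j$-component commutes with $\hat N_4^+$ exactly when $\alpha_j$ is symmetric. Hence (E1) and (E2) say:

- $\psi_j=\sigma_j=0$ and $\alpha_j$ is symmetric for $j\le4$;
- $\chi_j=\lambda_j=0$ for $j\le3$;
- $\theta_1=x_1$, $\alpha_1=1$ and $\lambda_4=1$.

Two operators $N_i,N_j$ commute if and only if the form $\langle N_i\cdot,N_j\cdot\rangle$ on $V_0$ is symmetric. For $i,j\le3$, this says that the $x_j=\theta_j$ make $M$ a module. For $i\le3$ and $j=4,5$, it says that $\theta_4$ and $\theta_5$ are self-couplings of $M$ of degree one, that $\lambda_5$ is symmetric and commutes with $\alpha_2,\alpha_3$, and that
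$$\langle x_iu,\sigma_5y\rangle=(\psi_5u,\alpha_iy)\qquad(i=1,2,3). \tag{6.4}$$

Suppose that $\lambda_5$ deforms $\lambda$, and let $y_k$ be its orthonormal eigenbasis. Then (6.4) says exactly that the forms $\varphi_k=\langle\cdot,\sigma_5y_k\rangle$ are probes, with $e_k=(\psi_5\cdot,y_k)$ and with $(s_k,t_k)$ the joint eigenvalues of $\alpha_2,\alpha_3$. We take the point given by $\lambda_5=\lambda$ and the probes of Proposition 6.1, with $\theta_j=\chi_j=\alpha_j=0$ for $j=4,5$.

The last equation, $[N_4,N_5]=0$, has three components:

(i) $(\alpha_4y,\lambda_5z)+(y,\alpha_5z)$ is symmetric in $y,z\in B$;

(ii) $(y,\chi_5u)=\langle\theta_4u,\sigma_5y\rangle+(\chi_4u,\lambda_5y)-(\alpha_4y,\psi_5u)$;

(iii) $\langle\theta_4u,\theta_5v\rangle+(\chi_4u,\psi_5v)$ is symmetric in $u,v\in M_0$.

They hold at the chosen point. In a deformation, (i) determines the skew part of $\alpha_5$, and (ii) determines $\chi_5$. By Proposition 6.1(a), $\psi_5$ is split injective, so $\chi_4\mapsto(\chi_4\cdot,\psi_5\cdot)$ maps onto all bilinear forms on $M_0$. The solutions $\chi_4$ of (iii) therefore form an affine space over $R$.

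The eigenbasis and eigenvalues of $\lambda_5$, the operator $\alpha_4$ and the symmetric part of $\alpha_5$ are free. So are $\theta_4$ and $\theta_5$, by Proposition 6.1(c). By Proposition 6.1(b), the germ of $X^h_\tau$ is equivalent to $\mathcal C$.

Together with §6.2, Proposition 5.4 and Theorem 3.4, this proves Theorem 3.2. □
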